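\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mifs}{M^{\infty,1}_{1\otimes v_s}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Generalized Metaplectic Propagators]{A Characterization of Generalized Metaplectic Propagators and the Schr\"odinger Equation beyond the Sj\"ostrand Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero, Gr\"ochenig, Nicola and Rodino proved that a quadratic Hamiltonian with a perturbation in the Sj\"ostrand class generates a group of generalized metaplectic operators, and hence preserves modulation spaces. We replace the first conclusion by a necessary and sufficient condition. In particular, for bounded $V$ the propagator of $-\Delta+V$ is generalized metaplectic at all times if and only if $V$ is in the Sj\"ostrand class. The second conclusion holds much more generally. The spaces $M^p$ are preserved for the Coulomb potential and, on the line, for every real potential in $M^\infty$. For $d\ge2$ and $p\neq2$, the space $M^p$ is preserved for all real potentials in $C^\alpha(\R^d)$ if and only if $\alpha>(d-1)|1/p-1/2|$.
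\end{abstract}

\maketitle

\section{Introduction}

A quadratic Hamiltonian transports wave packets along classical trajectories and keeps them concentrated in phase space. Cordero, Gr\"ochenig, Nicola and Rodino \cite{CGNR}, extending work of Weinstein \cite{Wein}, showed that this behavior survives a perturbation in the Sj\"ostrand class. In this paper we determine which perturbations have this effect. We then show that the main consequence, the invariance of modulation spaces, holds for much rougher potentials.

For $z=(x,\xi)\in\R^{2d}$ let $\pi(z)f(y)=e^{i\xi\cdot(y-x)}f(y-x)$. Let $g(y)=c_de^{-|y|^2/2}$ with $\|g\|_2^2=(2\pi)^{-d}$, and put $g_z=\pi(z)g$. We use the weights $v_s(z)=\la z\ra^s$, where $\la z\ra=1+|z|$, and we fix $s\ge0$. The following classes come from \cite{CGNR}.

\begin{definition}
Let $\A\in Sp(d,\R)$. The envelope of an operator $T:\cS\to\cS'$ along $\A$ is
\[
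E^{\A}_T(u)=\sup_{z\in\R^{2d}}|\la Tg_z,g_{\A z+u}\ra| .
\]
We call $T$ a generalized metaplectic operator of class $FIO(\A,v_s)$ if $E_T^\A\in L^1_{v_s}(\R^{2d})$.
\end{definition}

Such an operator is bounded on all modulation spaces $M^p_{v_s}$. The class $\cC_s=FIO(\mathrm{Id},v_s)$ consists of the Weyl operators $\sigma^w$ with symbol in the Sj\"ostrand class $\mifs$ \cite{Gr,Sj}.

Let $a$ be a real quadratic form on $\R^{2d}$ with Hamiltonian flow $\A_t$. The main theorem of \cite{CGNR} states that $H=a^w+\sigma^w$, with $\sigma\in\mifs$, satisfies
\begin{equation}\label{G}
e^{-itH}\in FIO(\A_t,v_s)\qquad\text{for all }t\in\R .
\end{equation}

We consider a much larger family of Hamiltonians. Let $S^{(2)}$ be the class of real smooth functions whose derivatives of order at least two are bounded. Let $q\in S^{(2)}$, and let $B:M^1\to M^\infty$ be bounded, which means only that $\la Bg_z,g_w\ra$ is bounded. A \emph{realization} of $(a+q)^w+B$ is an operator $H$ in $L^2$ such that $-iH$ generates a $C_0$-group and
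\[
Hu=(a+q)^wu+Bu\quad\text{in }\cS',\qquad u\in\dom H\cap M^1 .
\]
If $B$ is bounded on $L^2$, the usual operator sum is a realization.

\begin{theorem}[Characterization of generalized metaplectic propagators]\label{T1}
Let $H$ be a realization of $(a+q)^w+B$, and let $\chi_t$ be the Hamiltonian flow of $a+q$. Then \eqref{G} holds if and only if both of the following conditions hold:

(a) $\sup_{|t|\le1}\sup_z|\chi_t(z)-\A_tz|<\infty$;

(b) $H=W\big((a+q)^w+\sigma^w\big)W^{-1}$ for some $\sigma\in\mifs$ and some $W$ with $W,W^{-1}\in\cC_s$.
\end{theorem}

The theorem of \cite{CGNR} is the sufficiency part with $q=0$ and $W=I$. By Gronwall's lemma, (a) holds whenever $\nabla q$ is bounded. The conjugation in (b) is needed in general (Remark \ref{Wneeded}), but it disappears for potential perturbations of the Laplacian.

\begin{theorem}[Characterization of potentials]\label{T2}
Let $a=|\xi|^2$ and $V=V_2+V_0$, with $V_2\in S^{(2)}(\R^d)$ and $V_0\in M^\infty(\R^d)$. Then $-\Delta+V$ has a realization satisfying \eqref{G} if and only if
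\[
\nabla V_2\in L^\infty\qquad\text{and}\qquad V_0\in\mifs(\R^d).
\]
In particular, for $V\in L^\infty$ the operator $-\Delta+V$ satisfies \eqref{G} if and only if $V\in\mifs$.
\end{theorem}

The space $M^\infty$ contains all uniformly locally integrable functions and all translation-bounded measures. Thus \eqref{G} fails for singular potentials of the usual kinds. Modulation spaces can nevertheless be preserved. The reason is that the evolution nearly conserves energy, so the matrix of the perturbation needs to be integrable only over one energy shell at a time. For $a\ge0$ put
\[
\Sigma_m=\{w: m\le\sqrt{a(w)}<m+1\},\qquad
\|B\|_a=\sup_{z}\sup_{m\in\mathbb N_0}\int_{\Sigma_m}|\la Bg_z,g_w\ra|\,dw .
\]

\begin{theorem}[Invariance of modulation spaces]\label{T3}
Let $a\ge0$, and let $B:M^1\to M^\infty$ be bounded with $\|B\|_a<\infty$.

(i) If $B$ is bounded on $L^2$, then $\|e^{-it(a^w+B)}\|_{M^1\to M^1}\le Ce^{C|t|}$, where $C$ depends only on $a$ and on an upper bound for $\|B\|_a$.

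(ii) If $\la Bu,u\ra\in\R$ for all $u\in M^1$, then $a^w+B$ has a self-adjoint realization $H$ such that $e^{-itH}$ is bounded on $M^p$ for all $1\le p\le\infty$ and $t\in\R$. If $B$ is bounded on $L^2$, then $H$ is the usual sum.
\end{theorem}

We write $C^\alpha=B^\alpha_{\infty,\infty}$, $\alpha>0$, for the H\"older--Zygmund spaces.

\begin{theorem}[Rough potentials]\label{T4}
Let $V$ be real, $H=-\Delta+V$ and $1\le p\le\infty$. Then $e^{-itH}$ is bounded on $M^p(\R^d)$ for all $t$ in each of the following cases:

(i) $d=1$ and $V\in M^\infty(\R)$. Here $H$ is the realization of Theorem \ref{T3}, which is the form sum if $V$ is a translation-bounded measure.

(ii) $d\ge2$ and $V=Z/|x|$ with $Z\in\R$, where $H$ is the form sum.

(iii) $V\in C^\alpha(\R^d)$ with $\alpha>\alpha_p:=(d-1)|1/p-1/2|$.

\noindent The range in (iii) is exact. If $d\ge2$ and $p\ne2$, there is a real $V\in C^{\alpha_p}$ such that $e^{-itH}$ is unbounded on $M^p$ for every $t\neq0$.
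\end{theorem}

\begin{remark}\rm
(i) Invariance of $M^p$ was proved for smooth subquadratic potentials by Kato, Kobayashi and Ito \cite{KKI}. The closest earlier result is that of Cordero, Nicola and Rodino \cite{CNR}, who added perturbations in the Sj\"ostrand class. Theorem \ref{T2} decides for which of these potentials \eqref{G} holds. Smooth magnetic fields are treated in \cite{FW}.

(ii) A remark in \cite[Section 4]{CGNR} also admits perturbations that satisfy Schur's test. For $a\ge0$, Theorem \ref{T3} replaces the integral over phase space in that test by the supremum of the integrals over shells. In all the results just mentioned the potential is continuous. On the H\"older scale, the Sj\"ostrand class requires $\alpha>d$ and Schur's test requires $\alpha>d/2$. Theorem \ref{T4} gives all $M^p$ for $\alpha>(d-1)/2$, and it covers the Dirac comb on the line. Measure potentials for higher-order dispersive equations were studied by phase-space methods in \cite{MNT}.

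(iii) Several ideas are borrowed. Sufficiency in Theorem \ref{T1} is the Dyson series argument of \cite{CGNR}, combined with known wave packet estimates \cite{Tat}. Averaging a cocycle to obtain a conjugation goes back to Buchholz and Roberts \cite{BR}. Recovering a potential from the Born approximation to backscattering is a standard theme of inverse scattering, see \cite{RV}. The proof of Theorem \ref{T3} is a variant of Friedrichs' method of similar operators, see \cite{BKU}, and its hypothesis resembles the local subordination conditions of \cite{AM}.

(iv) We do not know whether the standing assumption $V\in S^{(2)}+M^\infty$ can be removed from Theorem \ref{T2}. Theorems \ref{T3} and \ref{T4} concern unweighted spaces, and Theorem \ref{T3} does not cover indefinite forms $a$.
\end{remark}

Section 2 collects background material. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4. Section 5 contains Theorem \ref{T3} and the positive part of Theorem \ref{T4}, and Section 6 gives the counterexample.

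\medskip
\textbf{Notation.} We quantize with $D=-i\nabla$; the absence of the factors $2\pi$ used in \cite{CGNR} does not affect the statements. We put
\[
H_0=a^w,\qquad H_1=(a+q)^w,\qquad U_j(t)=e^{-itH_j}.
\]
We write $A\lesssim A'$ for $A\le CA'$, and $A\asymp A'$ if also $A'\lesssim A$.

\section{Preliminaries}

\subsection{Modulation spaces}
We refer to \cite{book} for the following facts. The norm of $f$ in $M^p_{v_s}$ is the $L^p$ norm of $z\mapsto v_s(z)\la f,g_z\ra$. One has $M^2=L^2$, $M^1\subset L^2$ and $(M^1)^*=M^\infty$, and the spaces $M^p$ interpolate like the spaces $L^p$. The inversion formula reads
\begin{equation}\label{inv}
f=\int\la f,g_z\ra g_z\,dz ,
\end{equation}
and it is a Bochner integral in $M^1$ if $f\in M^1$. Hence $\|T\|_{M^1\to M^1}\asymp\sup_z\|Tg_z\|_{M^1}$. If $\phi$ ranges over a bounded subset of $\cS$, then $|\la\pi(z)\phi,g_w\ra|\lesssim\la w-z\ra^{-N}$ for every $N$.

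\subsection{Envelopes and pseudodifferential operators}
Write $E_T=E_T^{\mathrm{Id}}$ and $\|T\|_s=\|E_T\|_{L^1_{v_s}}$. By \eqref{inv},
\begin{equation}\label{comp}
E^{\A\A'}_{TT'}\le E^{\A}_T*\big(E^{\A'}_{T'}\circ\A^{-1}\big).
\end{equation}
In particular $\|TT'\|_s\le\|T\|_s\|T'\|_s$, and $\cC_s$ is a Banach algebra. In the same way, for $\phi,\phi'\in\cS$ and every $N$,
\begin{equation}\label{window}
|\la T\pi(z)\phi,\pi(w)\phi'\ra|\lesssim (E_T*v_{-N})(w-z),
\end{equation}
where the constant is a product of Schwartz seminorms of $\phi$ and $\phi'$.

For a potential $V$ put
\[
\widetilde V(x,k)=\int V(y)e^{-ik\cdot(y-x)}e^{-|y-x|^2}dy,\qquad
\nu_V(k)=\sup_x|\widetilde V(x,k)| .
\]
Then $V\in M^\infty$ means $\nu_V\in L^\infty$, and $V\in\mifs$ means $\nu_V\in L^1_{v_s}$. A direct computation gives
\begin{equation}\label{pot}
|\la Vg_{(x,\xi)},g_{(y,\eta)}\ra|=c_d^2e^{-|x-y|^2/4}\,\big|\widetilde V\big(\tfrac{x+y}2,\eta-\xi\big)\big| .
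\end{equation}
Hence $E_V(y,k)=c_d^2e^{-|y|^2/4}\nu_V(k)$.

\subsection{Propagation of wave packets}
The operator $H_1$ is essentially self-adjoint on $\cS$, and $U_1(t)$ preserves $\cS$. We need the following standard fact, cf.\ \cite{Tat}.

\begin{lemma}\label{packet}
Let $h=a+q$, $\chi_t(z)=(x(t),\xi(t))$ and $\Phi=\int_0^t(\xi\cdot\dot x-h(x,\xi))\,dr$. Then
\[
U_1(t)\pi(z)\phi=e^{i\Phi}\pi(\chi_t(z))\phi_{t,z},\qquad \phi_{0,z}=\phi .
\]
The functions $\phi_{t,z}$ and $\partial_t\phi_{t,z}$ stay in a bounded subset of $\cS$ when $z\in\R^{2d}$, $t$ is bounded, and $\phi$ is bounded in $\cS$.
\end{lemma}

\begin{proof}
Substitution gives $i\partial_t\phi_{t,z}=\rho^w\phi_{t,z}$, where $\rho$ is the second order Taylor remainder of $h$ at $\chi_t(z)$. The symbol $\rho$ is real, it vanishes to second order at $0$, and its derivatives of order at least two are bounded uniformly in $t,z$. So the commutator of $\rho^w$ with a monomial in $(y,D)$ is a combination of monomials of at most the same degree, with coefficients bounded in $S^0_{0,0}$. The Calder\'on--Vaillancourt theorem and Gronwall's lemma then bound all the norms $\|y^\beta D^\gamma\phi_{t,z}\|_2$. The equation bounds $\partial_t\phi_{t,z}$.
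\end{proof}

In particular, $U_0$ and $U_1$ are $C_0$-groups on $M^1$, and they are bounded on every $M^p$.

\section{One-parameter groups in $FIO(\A_t,v_s)$}

Condition \eqref{G} requires no uniformity in $t$. We first show that the group law provides it.

\begin{lemma}\label{tight}
Let $U(t)$ be a $C_0$-group on $L^2$ with $U(t)\in FIO(\A_t,v_s)$ for all $t$, and put $E_t=E^{\A_t}_{U(t)}$. Then $\|E_t\|_{L^1_{v_s}}$ is locally bounded in $t$, and
\begin{equation}\label{tails}
\lim_{\rho\to\infty}\ \sup_{|t|\le1}\int_{|u|>\rho}E_t\,v_s\,du=0 .
\end{equation}
Moreover $U(t)$ is a $C_0$-group on $M^1$.
\end{lemma}

\begin{proof}
The function $E_t(u)$ is a supremum of continuous functions of $(t,u)$, so it is lower semicontinuous. By Fatou's lemma, so is the finite function $n(t)=\|E_t\|_{L^1_{v_s}}$. By Baire's theorem, $n$ is bounded on some interval. From \eqref{comp} we have
\begin{equation}\label{grp}
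E_t\le E_r*(E_{t-r}\circ\A_{-r}),
\end{equation}
so $n(t)\le\|\A_r\|^sn(r)n(t-r)$. Thus $n$ is bounded on every translate of that interval.

Let $\epsilon(t,\rho)$ be the integral in \eqref{tails}. For $|t|\le1$ and $0\le r\le1$, \eqref{grp} gives $\epsilon(t,\rho)\lesssim\epsilon(r,c\rho)+\epsilon(t-r,c\rho)$ with a fixed $c>0$. Integrating in $r$ yields
\[
\epsilon(t,\rho)\lesssim\int_{-2}^2\epsilon(r,c\rho)\,dr .
\]
The right side tends to $0$ by dominated convergence.

Finally, $U(t)$ is locally bounded on $M^1$. Continuity in $L^2$ and \eqref{tails} give $U(t)g_z\to g_z$ in $M^1$ as $t\to0$. Strong continuity follows from \eqref{inv}.
\end{proof}

\begin{proposition}\label{small}
Let $H$ be a realization of $H_1+B$ that satisfies \eqref{G}. Put $U(t)=e^{-itH}$ and $R(t)=U(t)U_1(-t)-I$. Then, for $f,f'\in\cS$,
\begin{equation}\label{duh}
\la U(t)f,U_1(t)f'\ra-\la f,f'\ra=-i\int_0^t\la BU(r)f,U_1(r)f'\ra\,dr .
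\end{equation}
Moreover condition (a) holds, and $\|R(t)\|_s\to0$ as $t\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Duhamel's formula.} The domain of the generator of $U$ on $M^1$ is invariant, dense in $M^1$, and contained in $\dom H\cap M^1$. For $f$ in this domain, \eqref{duh} follows by differentiation. Both sides are continuous in $f\in M^1$, so the formula holds in general. For $|t|\le 1$ its right side is $O(|t|\,\|f\|_{M^1}\|f'\|_{M^1})$.

\emph{Step 2: The classical flow.} Take $f=f'=g_z$. By Step 1, \eqref{inv} and Lemma \ref{packet}, there is $t_0>0$ such that, for $|t|\le t_0$ and all $z$,
\[
\tfrac12\|g\|_2^2\le|\la U(t)g_z,U_1(t)g_z\ra|\lesssim\int E_t(w-\A_tz)\la w-\chi_t(z)\ra^{-1}dw .
\]
If $|\chi_t(z)-\A_tz|\ge2\rho$, the last integral is $\lesssim\rho^{-1}+\int_{|u|>\rho}E_t$. By \eqref{tails} this is impossible for large $\rho$. So $\chi_t-\A_t$ is uniformly bounded for $|t|\le t_0$. The identity
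\[
\chi_{t+r}-\A_{t+r}=(\chi_t-\A_t)\circ\chi_r+\A_t(\chi_r-\A_r)
\]
extends the bound to every bounded interval of times. This proves (a). Together with Lemma \ref{packet}, it also shows that (a) implies
\begin{equation}\label{U1}
E^{\A_t}_{U_1(t)}\lesssim v_{-N}\qquad\text{for every $N$, locally uniformly in $t$.}
\end{equation}

\emph{Step 3: Smallness.} Taking $f=U_1(-t)g_z$ and $f'=U_1(-t)g_w$ in Step 1 gives $\|E_{R(t)}\|_\infty\lesssim|t|$. By \eqref{comp} and \eqref{U1} we also have $E_{R(t)}\lesssim v_{-N}+E_t*v_{-N}$. By \eqref{tails}, the tails of this majorant are small in $L^1_{v_s}$, uniformly for $|t|\le1$. The two bounds together give $\|R(t)\|_s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume \eqref{G}. We already have (a). Choose $\tau>0$ such that $\|R(r)\|_s\le1/2$ for $0\le r\le\tau$, and define the strong integral
\[
W=\frac1\tau\int_0^\tau U(r)U_1(-r)\,dr .
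\]
Then $\|W-I\|_s\le1/2$, so $W,W^{-1}\in\cC_s$. For $f\in\dom H_1$, the function
\[
U(t)Wf=\frac1\tau\int_t^{t+\tau}U(r)U_1(-r)\,dr\ U_1(t)f
\]
is differentiable at $t=0$, with derivative $\tau^{-1}R(\tau)f-iWH_1f$. Hence $Wf\in\dom H$ and
\[
HWf=W(H_1+\sigma^w)f,\qquad \sigma^w:=i\tau^{-1}W^{-1}R(\tau)\in\cC_s .
\]
The generator of a group has no proper extension that generates a group. This proves (b).

Conversely, assume (a) and (b). By \eqref{comp} and \eqref{U1}, the operators $B(r)=U_1(-r)\sigma^wU_1(r)$ satisfy $\|B(r)\|_s\le C_T$ for $|r|\le T$. Their envelopes are lower semicontinuous in all variables. The $n$-th term of the Dyson series
\[
U_1(-t)e^{-it(H_1+\sigma^w)}=I+\sum_{n\ge1}(-i)^n\int_0^t\!\cdots\!\int_0^{t_{n-1}}B(t_1)\cdots B(t_n)\,dt_n\cdots dt_1
\]
has an envelope bounded by the iterated integral of $E_{B(t_1)}*\dots*E_{B(t_n)}$. By Tonelli's theorem its norm in $\cC_s$ is at most $(C_T|t|)^n/n!$ for $|t|\le T$. So the sum lies in $\cC_s$. Now $e^{-itH}=We^{-it(H_1+\sigma^w)}W^{-1}$, and \eqref{G} follows from \eqref{comp} and \eqref{U1}.
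\end{proof}

\begin{remark}\label{Wneeded}\rm
One cannot always take $W=I$. Let $d=1$, $s=0$, $a=\xi^2$ and $q=0$. Take $\phi(x)=\sum_{n\ge1}n^{-2}\cos nx$ and $0\ne\beta\in C_c^\infty$, and put $W=I+\epsilon(\phi(x)\beta(\xi))^w$ with $\epsilon$ small. Then $WH_0W^{-1}=H_0+B$ satisfies \eqref{G}, and $BW=2i\epsilon(\phi'(x)\xi\beta(\xi))^w$. This symbol is bounded but discontinuous. So $B$ maps $M^1$ to $M^\infty$, but $B\notin\cC_0$.
\end{remark}

\section{Necessity of the Sj\"ostrand class for potentials}

We send a wave packet with momentum $-k/2$ through the point $x$ and measure the reflected wave with momentum $k/2$. To first order its amplitude is a multiple of $\widetilde V_0(x,k)/|k|$. The envelope takes a supremum over all initial points, so it records this amplitude at every possible collision time. This compensates for the factor $1/|k|$.

\begin{proof}[Proof of Theorem \ref{T2}]
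Sufficiency follows from Theorem \ref{T1} with $q=V_2$, $\sigma=V_0$ and $W=I$. For necessity we apply Proposition \ref{small} with $q=V_2$ and $B=V_0$. Write $\nu=\nu_{V_0}\in L^\infty$, and let $\omega(k)=\la k\ra^{-d-s-2}$ on $\R^d$. The implicit constants below do not depend on $x$, $k$ or $\tau$.

\emph{Step 1: The smooth part.} By (a), the trajectory starting at $(x,0)$ stays within a bounded distance of $(x,0)$ for $0\le t\le1$. Since
\[
\xi(1)=-\int_0^1\nabla V_2(x(r))\,dr=-\nabla V_2(x)+O(1),
\]
the gradient $\nabla V_2$ is bounded. It follows that, for $z=(x,\xi)$ and $|t|\le1$,
\[
\chi_t(z)=(x+2t\xi+O(t^2),\ \xi+O(|t|)),\qquad
\Phi=t(|\xi|^2-V_2(x))+O(t^2\la\xi\ra).
\]
Fix $x$ and $k\ne0$, and put $u_\pm(t)=U_1(t)g_{(x,\pm k/2)}$. Lemma \ref{packet} gives
\begin{equation}\label{upm}
u_\pm(t)=e^{it(|k|^2/4-V_2(x))}\,e^{i\theta_\pm}\,\pi(x\pm tk,\pm k/2)\phi_\pm ,
\end{equation}
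where $\theta_\pm=O(t^2\la k\ra)$ is real and $\phi_\pm=g+O(|t|)$ in $\cS$.

\emph{Step 2: An averaging estimate.} For an operator $T$ put $\bar E_T(k)=\int E_T(y,k)\,dy$. By \eqref{window} and \eqref{upm},
\[
|\la Tu_-(t),u_+(t)\ra|\lesssim\iint E_T(y,k')\,\omega(2tk-y)\,\omega(k-k')\,dy\,dk' .
\]
Since $\int_\R\omega(2tk-y)\,dt\lesssim1/|k|$ uniformly in $y$, we obtain
\begin{equation}\label{avg}
\int_{-1}^1|\la Tu_-(t),u_+(t)\ra|\,dt\lesssim|k|^{-1}(\bar E_T*\omega)(k).
\end{equation}
By \eqref{comp} and \eqref{pot}, we also have $\bar E_{V_0R(r)}\lesssim\nu*\bar E_{R(r)}$.

\emph{Step 3: The Born term.} A computation with Gaussians gives
\[
\la V_0g_{(x-tk,-k/2)},g_{(x+tk,k/2)}\ra=c_d^2e^{-t^2|k|^2}\widetilde V_0(x,k).
\]
The first phase factor in \eqref{upm} is the same for both signs, so it cancels in $\la V_0u_-,u_+\ra$. By \eqref{window} and \eqref{pot}, replacing $e^{i\theta_\pm}\phi_\pm$ by $g$ costs $O\big((|t|+t^2\la k\ra)\,\omega(2tk)\,(\nu*\omega)(k)\big)$. Hence
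\[
\la V_0u_-(t),u_+(t)\ra=c_d^2e^{-t^2|k|^2}\widetilde V_0(x,k)+O\big(|t|\la tk\ra^{-2}(\nu*\omega)(k)\big).
\]
Let $0<\tau\le1$, $|k|\ge1/\tau$ and $0\le r_0\le\tau/2$. Then $\int_0^\tau e^{-(r-r_0)^2|k|^2}dr\gtrsim1/|k|$, and therefore
\begin{equation}\label{born}
|\widetilde V_0(x,k)|\lesssim|k|\,\Big|\int_0^\tau\la V_0u_-(r-r_0),u_+(r-r_0)\ra\,dr\Big|+\tau(\nu*\omega)(k).
\end{equation}

\emph{Step 4: A convolution inequality.} Apply \eqref{duh} with $t=\tau$, $f=u_-(-r_0)$ and $f'=u_+(-r_0)$. It shows that the integral in \eqref{born} equals
\[
i\la R(\tau)u_-(\tau-r_0),u_+(\tau-r_0)\ra-\int_0^\tau\la V_0R(r)u_-(r-r_0),u_+(r-r_0)\ra\,dr .
\]
Average \eqref{born} over $r_0\in[0,\tau/2]$, use \eqref{avg}, and take the supremum over $x$. This gives
\begin{equation}\label{conv}
\nu\le\beta+\kappa*\nu\qquad\text{on }\R^d,
\end{equation}
where
\[
\beta=\frac C\tau\,\bar E_{R(\tau)}*\omega+\|\nu\|_\infty\mathbf 1_{\{|k|\le1/\tau\}},\qquad
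\kappa=C\tau\omega+\frac C\tau\int_0^\tau\bar E_{R(r)}*\omega\,dr .
\]

\emph{Step 5: Conclusion.} We have $\beta\in L^1_{v_s}$. By Proposition \ref{small}, we can fix $\tau$ so small that $\|\kappa\|_{L^1_{v_s}}\le1/2$. Since $\nu$ is bounded, $\kappa^{*n}*\nu\to0$ uniformly. Iterating \eqref{conv} therefore gives
\[
\nu\le\sum_{n\ge0}\kappa^{*n}*\beta\in L^1_{v_s}.
\]
This means that $V_0\in\mifs$.
\end{proof}

\section{Application to singular perturbations}

\subsection{Integration over energy shells}
In this section $a\ge0$. Then $\sqrt a$ is a seminorm and $|\nabla a|\lesssim\sqrt a$. The flow $\A_t$ preserves each shell $\Sigma_m$ and Lebesgue measure. For $f\in M^\infty$ put
\[
\|f\|_Y=\sup_m\int_{\Sigma_m}|\la f,g_w\ra|\,dw,\qquad
f^*(w)=\int|\la f,g_{w+u}\ra|\la u\ra^{-2d-4}du .
\]
If $\phi$ is bounded in $\cS$, then $|\la f,\pi(w)\phi\ra|\lesssim f^*(w)$. The set $\Sigma_m+u$ meets $O(\la u\ra)$ shells, so
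\begin{equation}\label{star}
\int_{\Sigma_m}f^*\,dw\lesssim\|f\|_Y .
\end{equation}
By \eqref{inv} we have $\|Bf\|_Y\le\|B\|_a\|f\|_{M^1}$, and hence
\begin{equation}\label{module}
\|BT\|_a\lesssim\|B\|_a\|T\|_{M^1\to M^1}.
\end{equation}
For bounded $B:M^1\to M^\infty$ and $0<t\le1$, define the weak integral
\[
I_t(B)=\int_0^tU_0(r)BU_0(-r)\,dr .
\]

\begin{lemma}\label{ibp}
Let $z\in\Sigma_n$. There are $\phi_0,\phi_1,\phi_2$, depending on $z$ but lying in a fixed bounded subset of $\cS$, with the following property. For $w\in\Sigma_m$ put $l=1+|m-n|$, $\Lambda=1+m+n$ and
\[
Q(r,w)=\sum_{j=0}^2\big(BU_0(-r)\pi(z)\phi_j\big)^*(\A_{-r}w).
\]
Then
\begin{align}
|\la I_t(B)g_z,g_w\ra|&\lesssim\int_0^tQ(r,w)\,dr,\label{ibp0}\\
|\la I_t(B)g_z,g_w\ra|&\lesssim\frac1{l^2}\int_0^tQ(r,w)\,dr+\frac{Q(0,w)+Q(t,w)}{l\Lambda}.\label{ibp2}
\end{align}
Consequently,
\begin{equation}\label{half}
\|I_t(B)\|_{M^1\to M^1}\lesssim t^{1/2}\|B\|_a .
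\end{equation}
\end{lemma}

\begin{proof}
Let $L_z=H_0-a(z)$. Since $L_z\pi(z)=\pi(z)\big(\nabla a(z)\cdot(y,D)+H_0\big)$, we can write $L_z^jg_z=(n+1)^j\pi(z)\phi_j$ for $j\le2$, with $\phi_j$ bounded in $\cS$. The same holds for $w$, with $m$ in place of $n$. Now
\[
\la I_t(B)g_z,g_w\ra=\int_0^te^{ir\mu}c(r)\,dr,
\]
where $\mu=a(z)-a(w)$ and $c(r)=\la Be^{irL_z}g_z,e^{irL_w}g_w\ra$. By Leibniz' rule and Lemma \ref{packet} with $q=0$,
\[
|c^{(j)}(r)|\lesssim\Lambda^jQ(r,w),\qquad j=0,1,2 .
\]
This gives \eqref{ibp0}, and also \eqref{ibp2} when $l\le2$. If $l\ge3$, then
\[
|\mu|\ge(|m-n|-1)(m+n)\gtrsim l\Lambda ,
\]
and two integrations by parts give \eqref{ibp2}.

By \eqref{star} we have $\int_{\Sigma_m}Q(r,w)\,dw\lesssim\|B\|_a$. Since $l\le\Lambda$, it follows that
\[
\|I_t(B)g_z\|_{M^1}\lesssim\|B\|_a\sum_m\min(t,l^{-2})\lesssim t^{1/2}\|B\|_a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
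\emph{Step 1: A linear equation for the conjugation.} For $0<\tau\le1$ put
\[
\Gamma(B)=\frac1\tau\int_0^\tau I_t(B)\,dt=\int_0^\tau\Big(1-\frac r\tau\Big)U_0(r)BU_0(-r)\,dr .
\]
By \eqref{module} and \eqref{half}, we can choose $\tau$ in terms of $\|B\|_a$ so that $T\mapsto\Gamma(BT)$ has norm at most $1/3$ on the bounded operators of $M^1$. Then the equation
\begin{equation}\label{W}
W=I-i\Gamma(BW)
\end{equation}
has a solution with $\|W-I\|_{M^1\to M^1}\le1/2$. By \eqref{half}, the operator $K=\tau^{-1}I_\tau(BW)$ is bounded on $M^1$.

\emph{Step 2: Similarity to a bounded perturbation.} Let $\cD$ be the domain of the generator of $U_0$ on $M^1$. For $f\in\cD$ and $f'\in\cS$, the function $b(r)=\la BWU_0(-r)f,U_0(-r)f'\ra$ is $C^1$, and
\[
\int_0^\tau\Big(1-\frac r\tau\Big)b'(r)\,dr=-\la BWf,f'\ra+\la Kf,f'\ra .
\]
By \eqref{W}, the left side equals $\la Wf,H_0f'\ra-\la WH_0f,f'\ra$. Therefore
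\[
(H_0+B)Wf=W(H_0+W^{-1}K)f,\qquad f\in\cD .
\]
By the bounded perturbation theorem,
\[
U(t)=We^{-it(H_0+W^{-1}K)}W^{-1}
\]
is a $C_0$-group on $M^1$ that obeys the bound in (i). Its generator acts as $-i(H_0+B)$ on the dense domain $W\cD$.

\emph{Step 3: Bounded perturbations.} Suppose that $B$ is bounded on $L^2$. If $u\in W\cD$, then $H_0u\in L^2$, so $u\in\dom H_0$. Thus $U(t)u$ is a classical solution in $L^2$, and it equals $e^{-it(H_0+B)}u$. This proves (i).

\emph{Step 4: Symmetric perturbations.} Let $B$ be as in (ii), and let $u\in W\cD$. Then $H_0u\in M^\infty$. The identity
\[
\la U_0(t)u-u,f'\ra=-i\int_0^t\la H_0u,U_0(-r)f'\ra\,dr
\]
extends from $f'\in\cS$ to $f'=u$. So $\varphi(t)=\la U_0(t)u,u\ra$ satisfies $\varphi'(0)=-i\la H_0u,u\ra$. Since $\varphi(-t)=\overline{\varphi(t)}$, the number $\la H_0u,u\ra$ is real. Hence $\la(H_0+B)u,u\ra$ is real on $W\cD$, and $U(t)$ preserves the $L^2$ norm. It therefore extends to a unitary group $e^{-itH}$, and $W\cD$ is a core for $H$.

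If $u\in\dom H\cap M^1$, the averages $n\int_0^{1/n}U(r)u\,dr$ belong to $W\cD$. They converge to $u$ in $M^1$ and in the graph norm of $H$, so $Hu=H_0u+Bu$. Thus $H$ is a realization. Finally, $U(t)=U(-t)^*$ is bounded on $M^\infty$, and hence on every $M^p$ by interpolation.
\end{proof}

\subsection{Potentials}
From now on $a=|\xi|^2$. By \eqref{pot},
\begin{equation}\label{Vnorm}
\|V\|_a\lesssim\sup_{x,\xi,m}\int_{m\le|\eta|<m+1}|\widetilde V(x,\eta-\xi)|\,d\eta .
\end{equation}
We use the following elementary fact: a translate of $\{m\le|\eta|<m+1\}$ meets a ball of radius $\lambda\ge1$ in a set of measure $O(\lambda^{d-1})$.

\begin{proof}[Proof of Theorem \ref{T4}(i)]
For $d=1$, \eqref{Vnorm} gives $\|V\|_a\lesssim\|\nu_V\|_\infty$, so Theorem \ref{T3} applies. Now let $V$ be a translation-bounded measure and $u\in W\cD$. Functions in $M^1$ are continuous and have summable suprema over unit intervals, so $Vu$ is a finite measure. Hence $u''=Vu-Hu$ lies in the Sobolev space of order $-1$, and $u'\in L^2$. Thus the form sum extends the restriction of $H$ to the core $W\cD$, and so it equals $H$.
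\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Let $\vartheta\in C_c^\infty$ be real and equal to $1$ near $0$, and let $\varphi_\epsilon$ be a standard mollifier. Put $V_\epsilon=Z\vartheta\cdot(|x|^{-1}*\varphi_\epsilon)$, which is a bounded function. We first show that $e^{-it(-\Delta+V_\epsilon)}$ satisfies the bound of Theorem \ref{T3}(i) uniformly in $\epsilon$.

\emph{Step 1: Mapping properties of $V_\epsilon$.} The Fourier transform of $|x|^{-1}$ is a multiple of $|k|^{1-d}$. Therefore $|\widetilde V_\epsilon(x,k)|\lesssim\la x\ra^{-4}\la k\ra^{1-d}$. Moreover
\[
\int_{m\le|\eta|<m+1}\la\eta-\xi\ra^{1-d}d\eta\lesssim\log(2+|\xi|)\lesssim\la\xi\ra^{1/8}.
\]
Indeed, the integral is $O(1)$ if $m\ge2|\xi|+2$. Otherwise $|\eta-\xi|\lesssim\la\xi\ra$, and each dyadic range of $|\eta-\xi|$ contributes $O(1)$.

Write $w=(y,\eta)$. Let $\|\cdot\|_{Y'}$ be defined like $\|\cdot\|_Y$, with the extra weight $\la y\ra^2$. By \eqref{inv} and \eqref{pot},
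\begin{equation}\label{coul}
\|V_\epsilon f\|_{Y'}\lesssim\int\la y\ra^{-2}\la\eta\ra^{1/8}|\la f,g_w\ra|\,dw .
\end{equation}
Let $X\subset M^1$ be the Banach space with norm $\int\varpi(w)|\la f,g_w\ra|\,dw$, where $\varpi(w)=1+\la y\ra^{-2}\la\eta\ra^{1/8}$.

\emph{Step 2: The averaged operators.} Let $B=V_\epsilon$, or let $B=V_\epsilon T$ with $\|T\|_{M^1\to X}\le1$. We use the notation of Lemma \ref{ibp}, with $z=(x,\xi)$. By \eqref{coul},
\[
\|BU_0(-r)\pi(z)\phi_j\|_{Y'}\lesssim
\begin{cases}\Lambda^{1/8}\la x-2r\xi\ra^{-2}&\text{if }B=V_\epsilon,\\ 1&\text{if }B=V_\epsilon T.\end{cases}
\]
On $\Sigma_m$ we have $\varpi(\A_rw)\lesssim\la y\ra^2\big(1+\Lambda^{1/8}\la rm\ra^{-2}\big)$. The argument for \eqref{star} also gives $\int_{\Sigma_m}\la y\ra^2f^*\lesssim\|f\|_{Y'}$. So, in both cases,
\[
\int_{\Sigma_m}\varpi(w)Q(r,w)\,dw\lesssim\gamma(r):=1+\Lambda^{1/4}\big(\la rm\ra^{-2}+\la x-2r\xi\ra^{-2}\big).
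\]
Clearly $\gamma\lesssim\Lambda^{1/4}$. Let $m_0=1+\min(m,n)$. Since $\Lambda\le2lm_0$,
\[
\int_0^t\gamma\,dr\lesssim t+\Lambda^{1/4}\min(t,1/m_0)\lesssim l^{1/4}t^{1/2}.
\]
Now \eqref{ibp0} and \eqref{ibp2} yield
\[
\|I_t(B)\|_{M^1\to X}\lesssim\sum_m\min\big(l^{1/4}t^{1/2},\,l^{-7/4}\big)\lesssim t^{3/16}.
\]

\emph{Step 3: Conclusion.} Take $\tau$ small and independent of $\epsilon$. By Step 2, the equation $T=-i\Gamma(V_\epsilon+V_\epsilon T)$ has a solution $T:M^1\to X$ with $\|T\|_{M^1\to M^1}\le1/2$. Then $W=I+T$ solves \eqref{W}, and $K=\tau^{-1}I_\tau(V_\epsilon W)$ is bounded on $M^1$ uniformly in $\epsilon$. Steps 2 and 3 of the proof of Theorem \ref{T3} give the claimed uniform bound.

The function $V'=Z(1-\vartheta)/|x|$ lies in the Sj\"ostrand class, so it is a bounded perturbation on $M^1$. Hence the uniform bound persists for $V_\epsilon+V'$. As $\epsilon\to0$, $V_\epsilon+V'-Z/|x|\to0$ in $L^\varrho$ for $d/2<\varrho<d$. So the form sums converge in the resolvent sense, and the propagators converge strongly in $L^2$. By Fatou's lemma, $e^{-itH}$ is bounded on $M^1$. Duality and interpolation complete the proof.
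\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(iii)]
Write $V=\sum_{j\ge0}V_j$, where $\widehat V_j$ is supported in $|k|\le2^j$ and $\|V_j\|_\infty\lesssim2^{-j\alpha}$. By Plancherel's theorem, $\|\widetilde V_j(x,\cdot)\|_2\lesssim\|V_j\|_\infty$. For $|k|\ge2^{j+1}$, the support condition gives $|\widetilde V_j(x,k)|\lesssim\la k\ra^{-d-1}\|V_j\|_\infty$. So \eqref{Vnorm} and the Cauchy--Schwarz inequality imply
\[
\|V_j\|_a\lesssim2^{j(d-1)/2}\,2^{-j\alpha}.
\]
By duality we may assume $p\le2$. Put $\theta=2/p-1$, so that $\alpha_p=\theta(d-1)/2$, and define
\[
V^\zeta=\sum_j2^{j(\theta-\zeta)(d-1)/2}V_j,\qquad0\le\re\zeta\le1 .
\]
Since $\alpha>\alpha_p$, this family is analytic and bounded in $L^\infty$, and $\|V^\zeta\|_a$ is bounded on the line $\re\zeta=1$. By the Dyson series, $e^{-it(-\Delta+V^\zeta)}$ is an analytic and bounded family of operators on $L^2$. By Theorem \ref{T3}(i), it is uniformly bounded on $M^1$ for $\re\zeta=1$. Stein's interpolation theorem at $\zeta=\theta$ gives the result.
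\end{proof}

\section{Sharpness of the H\"older exponent}

It remains to prove the last statement of Theorem \ref{T4}. For real $V\in L^\infty$ put $U_V(t)=e^{-it(-\Delta+V)}$ and
\[
N_p(V,t)=\sup\big\{|\la U_V(t)f,f'\ra|:\ f,f'\in\cS,\ \|f\|_{M^p}\le1,\ \|f'\|_{M^{p'}}\le1\big\}.
\]
Taking adjoints and complex conjugates shows that $N_p=N_{p'}$. So we may assume $d\ge2$, $1\le p<2$ and $\alpha=\alpha_p>0$.

\begin{proposition}\label{VJ}
There are real potentials $V_J$, bounded in $C^\alpha$, such that $N_p(V_J,t)\to\infty$ as $J\to\infty$, for every $t\ne0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Two waves of the same energy.} Let $J$ be large, and let $j$ run over the multiples of $4$ in $[J,2J]$. Put $\lambda=2^{2J+2}$ and $L=2^{J\alpha}\lambda$, and fix $\xi$ with $|\xi|=\lambda$. Let $\Omega_j$ be a $1$-separated set of $n_j\asymp2^{j(d-1)}$ points $\eta$ with
\[
|\eta|=\lambda,\qquad 2^j\le|\eta-\xi|\le2^{j+1}.
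\]
Take $\varphi\in\cS$ with $\|\varphi\|_2=1$ and $\widehat\varphi$ supported in $|k|\le1/4$, and put $\varphi_L=\varphi(\cdot/L)$. With unimodular numbers $\epsilon_\eta$ to be chosen, define
\[
f=e^{i\xi\cdot x}\varphi_L,\qquad
f'=\sum_jn_j^{-1/p'}\sum_{\eta\in\Omega_j}\epsilon_\eta e^{i\eta\cdot x}\varphi_L .
\]
The summands of $f'$ and the function $f$ have disjoint spectra. Since $n_j^{1/2-1/p'}\asymp2^{j\alpha}$, we get
\[
\la f,f'\ra=0,\qquad\|f\|_2\|f'\|_2\lesssim2^{2J\alpha}L^d .
\]
The bound $|\la e^{i\eta\cdot x}\varphi_L,g_{(y,k)}\ra|\lesssim\la y/L\ra^{-N}\la k-\eta\ra^{-N}$ gives
\begin{equation}\label{norms}
\|f\|_{M^p}\lesssim L^{d/p},\qquad\|f'\|_{M^{p'}}\lesssim J^{1/p'}L^{d/p'} .
\end{equation}

\emph{Step 2: The potential.} Put $\psi_j=\sum_{\eta\in\Omega_j}\bar\epsilon_\eta e^{i(\xi-\eta)\cdot x}$, so that
\[
f\bar f'=\sum_jn_j^{-1/p'}\psi_j|\varphi_L|^2 .
\]
If the $\epsilon_\eta$ are independent and uniformly distributed on the circle, Khintchine's inequality gives $\mathbb E|\re\psi_j(x)|\gtrsim n_j^{1/2}$ for every $x$. So we can fix them in such a way that, for all $j$,
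\[
\int|\re\psi_j|\,|\varphi_L|^2dx\gtrsim n_j^{1/2}L^d .
\]
Let $\beta\in C_c^\infty$ be real and radial, equal to $1$ on $1/2\le|k|\le3$, and supported in $1/4\le|k|\le4$. Define
\[
V_J=\sum_j2^{-j\alpha}\beta(2^{-j}D)\operatorname{sgn}(\re\psi_j).
\]
Then $V_J$ is real, $\|V_J\|_{C^\alpha}\lesssim1$ and $\|V_J\|_\infty\lesssim2^{-J\alpha}$. The multiplier $\beta(2^{-j}D)$ fixes $\psi_j|\varphi_L|^2$ and annihilates $\psi_{j'}|\varphi_L|^2$ for $j'\ne j$. Hence
\begin{equation}\label{signal}
\re\la V_Jf,f'\ra=\sum_j2^{-j\alpha}n_j^{-1/p'}\int|\re\psi_j|\,|\varphi_L|^2dx\gtrsim JL^d .
\end{equation}

\emph{Step 3: The propagator.} On the spectra of $f$ and $f'$ we have $\big||k|^2-\lambda^2\big|\lesssim\lambda/L=2^{-J\alpha}$. So
\[
\|U_0(r)f-e^{-ir\lambda^2}f\|_2\lesssim|r|\,2^{-J\alpha}\|f\|_2 ,
\]
and likewise for $f'$. The remainder after the first order term of the Dyson series has norm at most $t^2\|V_J\|_\infty^2$ on $L^2$. Therefore
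\begin{align*}
\la U_{V_J}(t)f,U_0(t)f'\ra&=-it\la V_Jf,f'\ra+O\big(t^22^{-2J\alpha}\|f\|_2\|f'\|_2\big)\\
&=-it\la V_Jf,f'\ra+O(t^2L^d).
\end{align*}
Fix $t\neq0$. Since $U_0(t)$ is bounded on $M^{p'}$, \eqref{norms} and \eqref{signal} give $N_p(V_J,t)\ge c_tJ^{1/p}$ for large $J$, with $c_t>0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T4}]
Let $\vartheta\in C_c^\infty$ be real and equal to $1$ on the unit ball. The functions $\vartheta(\cdot/n)V_J$, with $n\in\mathbb N$ and $J$ large, are bounded in $C^\alpha$. Translate them by vectors $y_{J,n}$ so that their supports are at mutual distance greater than $\alpha+2$, and let $V$ be the sum of the translates. The description of the $C^\alpha$ norm by finite differences shows that $V\in C^\alpha$.

For fixed $J$ we have $V(\cdot+y_{J,n})=V_J$ on $|x|\le n$. So these translates of $V$ converge to $V_J$ boundedly and pointwise as $n\to\infty$. By the Dyson series, the corresponding propagators converge strongly in $L^2$. Since $N_p$ is invariant under translations of the potential, we obtain $N_p(V,t)\ge N_p(V_J,t)$ for every $J$. By Proposition \ref{VJ}, $N_p(V,t)=\infty$ for all $t\ne0$.
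\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J. Adduci and B. Mityagin, Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis, \emph{Cent. Eur. J. Math.} 10 (2012), 569--589.

\bibitem{BKU} A. G. Baskakov, I. A. Krishtal and N. B. Uskova, Method of similar operators in harmonious Banach spaces, arXiv:2404.01227.

\bibitem{BR} D. Buchholz and J. E. Roberts, Bounded perturbations of dynamics, \emph{Comm. Math. Phys.} 49 (1976), 161--177.

\bibitem{CGNR} E. Cordero, K. Gr\"ochenig, F. Nicola and L. Rodino, Generalized metaplectic operators and the Schr\"odinger equation with a potential in the Sj\"ostrand class, \emph{J. Math. Phys.} 55 (2014), 081506; arXiv:1306.5301.

\bibitem{CNR} E. Cordero, F. Nicola and L. Rodino, Schr\"odinger equations with rough Hamiltonians, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 4805--4821.

\bibitem{FW} D. Frey and S. Weng, On the well-posedness of magnetic Schr\"odinger equations with unbounded potentials, arXiv:2603.21962.

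\bibitem{book} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{Gr} K. Gr\"ochenig, Time-frequency analysis of Sj\"ostrand's class, \emph{Rev. Mat. Iberoam.} 22 (2006), 703--724.

\bibitem{KKI} K. Kato, M. Kobayashi and S. Ito, Estimates on modulation spaces for Schr\"odinger evolution operators with quadratic and sub-quadratic potentials, \emph{J. Funct. Anal.} 266 (2014), 733--753.

\bibitem{MNT} S. Mazzucchi, F. Nicola and S. I. Trapasso, Phase space analysis of higher-order dispersive equations with point interactions, arXiv:2407.15521.

\bibitem{RV} A. Ruiz and A. Vargas, Partial recovery of a potential from backscattering data, \emph{Comm. Partial Differential Equations} 30 (2005), 67--96.

\bibitem{Sj} J. Sj\"ostrand, An algebra of pseudodifferential operators, \emph{Math. Res. Lett.} 1 (1994), 185--192.

\bibitem{Tat} D. Tataru, Phase space transforms and microlocal analysis, in \emph{Phase Space Analysis of Partial Differential Equations}, Vol.~II, Scuola Normale Superiore, Pisa, 2004, 505--524.

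\bibitem{Wein} A. Weinstein, A symbol class for some Schr\"odinger equations on $\R^n$, \emph{Amer. J. Math.} 107 (1985), 1--21.

\end{thebibliography}

\end{document}
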